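\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\FPdim}{FPdim}
\DeclareMathOperator{\Core}{Core}
\newcommand{\Vect}{\mathrm{Vec}}
\newcommand{\sVec}{\mathrm{sVec}}
\newcommand{\Ver}{\mathrm{Ver}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\M}{\mathcal{M}}
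\newcommand{\V}{\mathcal{V}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\be}{\mathbf{1}}
\newcommand{\ot}{\otimes}

\begin{document}
\title{On the core of a braided tensor category}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Drinfeld, Gelaki, Nikshych and Ostrik defined the core of a braided fusion category in characteristic $0$. We prove that the core is well defined for any braided tensor category, in any characteristic, that has a finite maximal Tannakian subcategory. In characteristic $0$ we determine exactly which algebraic groups can take the place of the finite group. For finite tensor categories we also construct a core that removes supergroups and their analogs in positive characteristic. It is always well defined in characteristic $\ne 2$, and can fail to be in characteristic $2$.
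\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $\C$ be a braided fusion category in characteristic $0$ and $\E=\Rep(G)$ a maximal Tannakian subcategory. The main theorem of \cite{DGNO} (Theorem 5.9 there) says that the de-equivariantized centralizer of $\E$ does not depend on $\E$, and neither does the image of $G$ in its group of autoequivalences. This pair is the \emph{core} of $\C$. We study how far the theorem extends when the assumptions of semisimplicity, finiteness and characteristic $0$ are dropped.

\subsection{Terminology and notation}
The ground field $k$ is algebraically closed, of arbitrary characteristic. Tensor categories and tensor functors are understood as in \cite{EGNO}. Thus a tensor category is abelian and rigid, with objects of finite length, finite-dimensional $\Hom$ spaces and simple unit $\be$. It need not be semisimple or finite. Tensor subcategories are full and closed under subquotients.

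For a braiding $c$ put $c^2_{X,Y}:=c_{Y,X}c_{X,Y}$. We say that $X$ \emph{centralizes} $Y$ if $c^2_{X,Y}=\id$, and write $\D'$ for the centralizer of a subcategory $\D$. A tensor subcategory is \emph{Tannakian} if it is braided equivalent to $\Rep(G)$ for an affine group scheme $G$. We write $\C_A$ for the category of left modules over a commutative algebra $A$, and $\C_A^0$ for the braided category of local modules \cite{P}.

\subsection{Fusion versus non-semisimple}
For fusion categories the core has been studied further by Natale \cite{Na} and by Green and Nikshych \cite{GN}, who introduced a canonical variant called the mantle. A related invariant is the category of local modules over a maximal \'etale algebra \cite{DMNO,DNO}. Ostrik and Utiralova \cite[Proposition 5.18]{OU} extended that invariant to non-degenerate braided finite tensor categories. It is coarser than the core, since it depends only on the Witt class. We know of no earlier treatment of the core outside the fusion setting.

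The proof in \cite{DGNO} rests on the double centralizer theorem, which is obtained by counting dimensions. Shimizu \cite{Sh} proved the double centralizer theorem for finite tensor categories, but for infinite categories there are no dimensions to count.

\subsection{The core of a braided tensor category}
\subsubsection{Informal discussion}
Two new phenomena occur. First, two maximal Tannakian subcategories differ by a pair of commutative group schemes with a non-degenerate pairing. For infinite groups this pairing need not be perfect, and the two cores can then differ. Second, a non-semisimple category can come entirely from a finite supergroup and still have no Tannakian subcategory except $\Vect$. To remove this part too, one has to work with algebras instead of subcategories.

\subsubsection{Definitions and main results}
Let $\E=\Rep(G)$ be a maximal Tannakian subcategory of a braided tensor category $\C$, and $\cO(G)\in\Ind\E$ its regular algebra. Let $\Core_\E(\C)$ be the braided category of finitely generated $\cO(G)$-modules in $\Ind\E'$. The group $G$ acts on it through right translations of $\cO(G)$. Let $\Gamma_\E$ be the image of $G(k)$ in the group of isomorphism classes of braided autoequivalences. Two such pairs are \emph{equivalent} if some braided equivalence carries one group onto the other.

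\begin{theorem}\label{main1}
\begin{enumerate}
\item[(i)] Let $\C$ be a braided tensor category having a maximal Tannakian subcategory $\Rep(G)$ such that one of the following holds:
\begin{enumerate}
\item[(a)] every commutative normal closed subgroup scheme of $G$ is finite;
\item[(b)] $\operatorname{char}k=0$, $G$ is algebraic, and $[\Lie G,\Lie N]=\Lie N$ for every commutative normal closed subgroup $N\subset G$.
\end{enumerate}
Then the pairs $(\Core_\E(\C),\Gamma_\E)$, for all maximal Tannakian $\E\subset\C$, are equivalent.
\item[(ii)] Let $\operatorname{char}k=0$ and let $G$ be an algebraic group violating \textup{(b)}. Then some braided tensor category has two maximal Tannakian subcategories with inequivalent cores, one of which is $\Rep(G)$.
\end{enumerate}
\end{theorem}

Condition (a) holds for finite group schemes and for semisimple groups. So the core is an invariant of \emph{every braided finite tensor category in every characteristic}. The group $x\mapsto ax+b$ satisfies (b) but not (a), while $\mathbb G_m$ and $\mathbb G_a$ satisfy neither. In positive characteristic we do not determine the exact class of groups for which the conclusion of (i) holds.

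\begin{definition}
An \emph{isotropic algebra} in a braided finite tensor category is a simple commutative algebra that centralizes itself. It is \emph{maximal} if it is not a proper subalgebra of another one. Let $\Gamma_A$ be the image of $\Aut(A)$ in the group of isomorphism classes of braided autoequivalences of $\C_A^0$.
\end{definition}

\begin{theorem}\label{main2}
\begin{enumerate}
\item[(i)] Let $\operatorname{char}k\ne2$ and let $\C$ be a braided finite tensor category. Then the pairs $(\C_A^0,\Gamma_A)$, for all maximal isotropic algebras $A\in\C$, are equivalent.
\item[(ii)] If $\operatorname{char}k=2$, this fails for the representation category of a certain quasitriangular Hopf algebra of dimension $64$. Even the categories $\C^0_A$ are not all equivalent.
\end{enumerate}
\end{theorem}

For a fusion category in characteristic $0$, Deligne's theorem \cite{De} shows that the maximal isotropic algebras are the regular algebras of the maximal Tannakian subcategories. So each of Theorems \ref{main1}(i) and \ref{main2}(i) contains \cite[Theorem 5.9]{DGNO}. In general they concern different invariants. For instance, the symmetric category of representations of Sweedler's Hopf algebra is its own core in the first sense, and has core $\sVec$ in the second.

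In odd characteristic, Theorem \ref{main2}(i) uses the finite case of the Benson--Etingof--Ostrik conjecture, proved in the recent preprints \cite{CF,OAI}. Nothing else in the paper depends on them.

\subsection{Some other results}
The failure in characteristic $2$ disappears if the construction is iterated (compare \cite[Remark 5.21]{DGNO}).

\begin{theorem}\label{main3}
Let $\C$ be a braided finite tensor category in any characteristic. Replace $\C$ by $\C_A^0$, where $A\ne\be$ is any isotropic algebra, and repeat as long as possible. The process stops, and the final category does not depend on the choices up to braided equivalence.
\end{theorem}

Example \ref{action} shows that the group $\Gamma_\E$ cannot be replaced by the categorical action of $G$, even for pointed fusion categories.

\subsection{Organization}
In \S\ref{prelim} we collect known results. Theorem \ref{main1} is proved in \S\ref{tann}, and Theorems \ref{main2} and \ref{main3} in \S\ref{iso}. Appendix \ref{app} proves a known theorem on the two centers of an algebra in the form that we need.

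\section{Preliminaries}\label{prelim}

\subsection{The double braiding}
If $c^2_{X,Z}=\sum f_j\ot g_j$ with $f_j\in\End X$ and $g_j\in\End Z$, the hexagon axioms give
\begin{equation}\label{hex}
\begin{aligned}
c^2_{X,Y\ot Z}&=(c^2_{X,Y}\ot\id)\circ\textstyle\sum f_j\ot\id\ot g_j,\\
c^2_{X\ot Y,Z}&=\bigl(\textstyle\sum f_j\ot\id\ot g_j\bigr)\circ(\id\ot c^2_{Y,Z}).
\end{aligned}
\end{equation}

\subsection{Tannakian categories}\label{tannfacts}
We use three standard facts.
\begin{enumerate}
\item[(T1)] The image of a Tannakian category under a symmetric tensor functor is Tannakian \cite{CEO}. Hence two Tannakian subcategories that centralize each other generate a Tannakian subcategory.
\item[(T2)] Any two fiber functors on a Tannakian category are isomorphic (see \cite{CEO}). Equivalently, torsors over $k$ are trivial. So $G(k)\to(G/N)(k)$ is onto for every normal closed $N\subset G$.
\item[(T3)] The fiber at $1$ is a symmetric monoidal equivalence from the category of $\cO(G/N)$-modules in $\Ind\Rep(G)$ to $\Ind\Rep(N)$ \cite{T}. It takes $\cO(G)$ to $\cO(N)$. It takes the twist by a right translation to the twist by conjugation.
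\end{enumerate}
For finite $G$ and $V\in\Rep(G)\subset\C$, the module $\cO(G)\ot V$ is a sum of copies of $\cO(G)$. Therefore an $\cO(G)$-module in $\C$ is local if and only if it centralizes $\Rep(G)$.

\subsection{Simple algebras}
In this subsection and the next all tensor categories are finite. We abbreviate $\FPdim(X)$ to $|X|$.

Coulembier, Stroi\'nski and Zorman \cite{CSZ} proved that the quotient of an algebra by its largest nilpotent ideal is a finite product of simple algebras, and that simple algebras are exact. Hence the bimodules over a simple algebra form a finite tensor category \cite[\S7.12]{EGNO}. If $A$ is a simple commutative algebra in a braided category $\C$, then $\C_A$ and $\C_A^0$ are finite tensor categories (see \cite{SY}). By \cite[Lemma 6.2.4]{EGNO},
\begin{equation}\label{dim}
\FPdim\C_A=\frac{\FPdim\C}{|A|},\qquad
\FPdim_{\C_A}(M)=\frac{|M|}{|A|},\qquad
|M\ot_AN|=\frac{|M||N|}{|A|}.
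\end{equation}

The next lemma combines \cite[Theorem 6.1.16]{EGNO} and \cite[Proposition 6.1]{BN}. The image of a tensor functor consists of the subquotients of its values.

\begin{lemma}\label{monad}
Let $F:\D\to\D_1$ be a tensor functor with right adjoint $I$. Then $I$ induces an equivalence between the image of $F$ and the category of left $I(\be)$-modules in $\D$. In particular, $I(\be)$ is a simple module over itself. If $F$ is a braided functor between symmetric categories, then $I(\be)$ is commutative and the equivalence is braided.
\end{lemma}

For a tensor subcategory $\D\subset\C$ let $X_\D$ be the largest subobject of $X$ that lies in $\D$. Such subobjects of commutative algebras are also used in \cite{SY}.

\begin{lemma}\label{sub}
Let $A\in\C$ be a simple commutative algebra. Then $A_0:=A_\D$ is simple. If $Y$ is an $A_0$-module in $\D$, then $(A\ot_{A_0}Y)_\D=Y$, and every $A$-submodule $M\subset A\ot_{A_0}Y$ equals $A\ot_{A_0}M_\D$.
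\end{lemma}
\begin{proof}
Apply Lemma \ref{monad} to the free module functor $\D\to\C_A$. Its right adjoint is $M\mapsto M_\D$. The inverse of the resulting equivalence is $Y\mapsto A\ot_{A_0}Y$.
\end{proof}

\subsection{The two centers of an algebra}
Let $R$ be an algebra in a braided category $\C$. Let $Y,Z$ be subobjects of $R$, or let one of them be a subobject of an $R$-bimodule. Write $\mu$ for the multiplication or action. We say that $Y$ \emph{commutes past} $Z$ if $\mu_{Y,Z}=\mu_{Z,Y}c_{Y,Z}$. This relation is not symmetric. By the hexagon axioms it is stable under products in each argument.

For a bimodule $X$, let $X^+$ be the largest subobject that commutes past $R$, and $X^-$ the largest subobject past which $R$ commutes. Reversing the braiding interchanges $X^+$ and $X^-$. The subalgebras $R^\pm$ are the two \emph{centers} of $R$.

\begin{theorem}\label{centers}
If $R$ is simple, then $R^+$ and $R^-$ are simple commutative algebras. There is a braided equivalence $\C^0_{R^+}\simeq\C^0_{R^-}$ which, for each $g\in\Aut(R)$, intertwines the twists by $g|_{R^+}$ and $g|_{R^-}$.
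\end{theorem}

For special symmetric Frobenius algebras the equivalence is due to Fr\"ohlich, Fuchs, Runkel and Schweigert \cite[Theorem 5.20]{FFRS}. A version for exact algebras, in the language of higher Morita theory, is due to Xu and Yang \cite[Theorem 4.2]{XY}. We claim no novelty for Theorem \ref{centers}. A proof is given in Appendix \ref{app}.

\section{The core attached to a Tannakian subcategory}\label{tann}

\subsection{Warm-up: pointed categories}
Let $H_1,H_2$ be maximal isotropic subgroups of an abelian group with a quadratic form, and put $H_0=H_1\cap H_2$. The pairing between $H_1/H_0$ and $H_2/H_0$ is non-degenerate. Suppose it is perfect. Then each $x\in H_1^\perp$ can be corrected by an element of $H_1$ so as to become orthogonal to $H_2$. This gives $(H_1^\perp\cap H_2^\perp)/H_0\simeq H_1^\perp/H_1$, whatever the size of the ambient group.

In general, the character of $H_2/H_0$ defined by $x$ is replaced by an action of a group scheme on an object. The correction is replaced by descent.

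\subsection{Formulation of the theorem}
Let $\E_1,\E_2$ be maximal Tannakian subcategories of a braided tensor category $\C$, and put $\E_0=\E_1\cap\E_2$. By (T2) we can choose fiber functors that agree on $\E_0$. Then $\E_i=\Rep(G_i)$ and $\E_0=\Rep(Q)$, where $Q=G_1/N_1=G_2/N_2$. As in \cite[\S5.4]{DGNO}, we compare both cores with a third category.

\begin{theorem}\label{precise}
Suppose that $G_1$ satisfies \textup{(a)} or \textup{(b)}. For $i=1,2$ the functor $Y\mapsto\cO(G_i)\ot_{\cO(Q)}Y$ is a braided equivalence
\[
\{\cO(Q)\text{-modules in }\Ind(\E_1'\cap\E_2')\}\longrightarrow
\{\cO(G_i)\text{-modules in }\Ind\E_i'\}.
\]
\end{theorem}

This implies Theorem \ref{main1}(i). Indeed, an equivalence preserves finitely generated objects. The inclusion $\cO(Q)\subset\cO(G_i)$ commutes with right translations, so the functor intertwines the action of $g\in G_i(k)$ with that of its image in $Q(k)$. By (T2), both $\Gamma_{\E_1}$ and $\Gamma_{\E_2}$ correspond to the image of $Q(k)$.

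\subsection{Proof of Theorem \ref{precise}}
\subsubsection{Reduction modulo $\E_0$}
Let $\M$ be the category of $\cO(Q)$-modules in $\Ind\E_0'$. It is an abelian braided category whose tensor product commutes with colimits. In the rest of the proof $\ot$, $c$ and $\Hom$ refer to $\M$ unless stated otherwise. Let $\M_i\subset\M$ consist of the modules lying in $\Ind\E_i'$.

By (T3), $\M$ contains $\Rep(N_1)$ and $\Rep(N_2)$ as full braided subcategories closed under subquotients. An object $X\in\M$ centralizes the free module on $V\in\E_i$ if and only if it centralizes $V$ in $\Ind\C$. Hence
\begin{equation}\label{cent}
X\text{ centralizes }\Rep(N_i)\iff X\in\M_i.
\end{equation}
By (T1), $\E_1\cap\E_2'$ and $\E_2$ generate a Tannakian subcategory, which equals $\E_2$ by maximality. So $\E_1\cap\E_2'=\E_0$, and likewise $\E_2\cap\E_1'=\E_0$. Therefore
\begin{equation}\label{triv}
\Rep(N_1)\cap\M_2=\Vect=\Rep(N_2)\cap\M_1.
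\end{equation}

\subsubsection{The pairing}
For fusion categories, the commutativity in the next lemma appears in \cite[\S3.3]{GN}.

\begin{lemma}\label{pairing}
The group schemes $N_1,N_2$ are commutative. There is a non-degenerate $Q(k)$-invariant Hopf pairing $\omega:\cO(N_1)\ot_k\cO(N_2)\to k$ such that, for $U\in\Rep(N_1)$ and $W\in\Rep(N_2)$, the morphism $c^2_{U,W}$ is the element of $\End U\ot_k\End W$ given by
\begin{equation}\label{omega}
u\ot w\mapsto\omega(u_{(1)},w_{(1)})\,u_{(0)}\ot w_{(0)}.
\end{equation}
\end{lemma}
\begin{proof}
Let $U,U_1\in\Rep(N_1)$ and $W,W_1\in\Rep(N_2)$. The image of a morphism $U_1^*\ot U\to W_1\ot W^*$ lies in both subcategories, so it is a multiple of $\be$ by \eqref{triv}. Hence
\[
\Hom(U\ot W,U_1\ot W_1)=\Hom(U,U_1)\ot_k\Hom(W,W_1).
\]
So $c^2_{U,W}$ defines a linear operator on the product of the underlying vector spaces, natural in $U$ and $W$. By Tannaka duality it has the form \eqref{omega} for a unique bilinear form $\omega$. By \eqref{hex}, $\omega$ is a Hopf pairing.

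The left kernel of $\omega$ is a Hopf ideal, and it defines a closed subgroup scheme $Z\subset N_1$. The functionals $\omega(-,f)$, $f\in\cO(N_2)$, separate the elements of $\cO(Z)$, and they act on every $U$ by $N_1$-endomorphisms. Hence $Z$ is central. By \eqref{omega}, $\Rep(N_1/Z)$ centralizes $\Rep(N_2)$, so $Z=N_1$ by \eqref{cent} and \eqref{triv}. Thus $N_1$ is commutative and the left kernel is zero. The same argument applies to $N_2$.

Finally, $Q(k)$ acts on $\M$ by braided autoequivalences, which restrict to conjugation on each $\Rep(N_i)$ by (T3). So $\omega$ is invariant.
\end{proof}

\begin{lemma}\label{shape}
One has $N_i=F_i\times V_i$, where $F_1,F_2$ are Cartier dual finite group schemes, $V_1,V_2$ are dual finite-dimensional vector groups, and $\omega$ is the product of the standard pairings. No nonzero vector of $V_1$ or $V_2$ has a finite $Q(k)$-orbit. In case \textup{(a)}, $V_1=V_2=0$.
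\end{lemma}
\begin{proof}
In case (a) the group $N_1$ is finite, and the claim follows from the non-degeneracy of $\omega$.

Assume (b). A commutative affine group scheme in characteristic $0$ is canonically the product of a diagonalizable group and a unipotent one. Write $N_i=F_i\times V_i$ accordingly. The torus $F_1^0$ is normal in $G_1$, hence central in $G_1^0$, hence trivial by (b). Applying (b) to $V_1^{G_1^0}$ and to $V_1$ shows that $G_1^0$ fixes no nonzero vector in $V_1$ or in $V_1^*$. So these spaces have no finite orbits except $\{0\}$.

The algebra $\cO(N_2)$ is the tensor product of the group algebra of the character group $\Lambda$ of $F_2$ and the symmetric algebra on the space $L$ of primitive elements. The pairing gives equivariant embeddings $\Lambda\subset N_1(k)$ and $L\subset\Lie N_1=V_1$. Each element of $\Lambda$ occurs in a finite-dimensional representation of $G_2$, so its orbit is finite. Hence $\Lambda\subset F_1(k)$. Thus $\omega$ is the product of a pairing of $F_1$ with $F_2$ and a pairing of $V_1$ with $V_2$. Since its left kernel is zero, $\Lambda=F_1(k)$ and $L=V_1$.
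\end{proof}

The conclusion of Lemma \ref{shape} is symmetric in the indices, and we will make no further use of (a) or (b). So it suffices to treat $i=1$.

\subsubsection{An action of $N_1$ on the identity functor}
\begin{lemma}\label{coaction}
The objects $X\in\M$ carry coactions $\rho_X:X\to X\ot_k\cO(N_1)$ that are natural in $X$, compatible with tensor products, and tautological on $\Rep(N_1)$. The coaction $\rho_X$ is trivial if and only if $X\in\M_2$.
\end{lemma}
\begin{proof}
Let $J\subset\cO(N_1)$ be the ideal of $F_1$, and put $S_n=\cO(N_1)/J^n$. By Lemma \ref{shape}, $\omega$ identifies $\Rep(N_2)$ with the tensor category of finite-dimensional $\cO(N_1)$-modules killed by a power of $J$. Let $P_n\in\Rep(N_2)$ be the module $S_n$, and $P_n^-$ its twist by the antipode. The algebra $S_n$ acts on both by multiplication, and the antipode axiom gives $P_n\ot_{S_n}P_n^-\simeq\be\ot_kS_n$.

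Hence $-\ot_{S_n}P_n$ is an autoequivalence of the category of objects of $\M$ with an $S_n$-action. It takes $X\ot_kS_n$ to $X\ot P_n$. Therefore
\begin{equation}\label{inv}
\Hom(X,Y)\ot_kS_n=\Hom_{S_n}(X\ot P_n,Y\ot P_n),\qquad X,Y\in\M.
\end{equation}
By naturality $c^2_{X,P_n}$ is $S_n$-linear, so it is an element $\rho_{X,n}\in\End X\ot_kS_n$. A module $W$ killed by $J^n$ is a quotient of a sum of copies of $P_n$. So $c^2_{X,W}$ is the image of $\rho_{X,n}$ in $\End X\ot_k\End W$.

By \eqref{inv}, the $\rho_{X,n}$ are compatible as $n$ varies and natural in $X$. Taking $W=\be$ shows that they are counital. Formulas \eqref{hex} and \eqref{inv} give
\[
(\id\ot\Delta)\rho_{X,2n}=\rho_{X,n}^{12}\,\rho_{X,n}^{13},\qquad
\rho_{X\ot Y,n}=\rho_{X,n}^{13}\,\rho_{Y,n}^{23},
\]
where $\Delta:S_{2n}\to S_n\ot_kS_n$ is the coproduct; for the first identity, apply \eqref{inv} twice. Thus the formal group $F_1\times\widehat V_1$ acts on $\id_\M$ by tensor automorphisms. The action is tautological on $\Rep(N_1)$ by \eqref{omega}. By \eqref{cent} it is trivial on $X$ if and only if $X\in\M_2$. If $V_1=0$, we are done.

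Otherwise $\operatorname{char}k=0$, and $\widehat V_1$ acts through commuting natural endomorphisms $x_v$, linear in $v\in V_1$. It suffices to show that they are locally nilpotent, for then the exponential series defines $\rho_X$. Every object is a quotient of a sum of free modules on objects of $\E_0'$. So let $X$ be free on $X_0\in\E_0'$.

The algebra $\End X=\Hom_{\Ind\C}(X_0\ot X_0^*,\cO(Q))$ is finite-dimensional, since it is dual to the fiber of the largest quotient of $X_0\ot X_0^*$ in $\E_0$. So the joint spectrum of the $x_v$ on $X$ is a finite subset of $V_1^*=V_2$. The operator $x_v$ is determined by the double braiding with the self-extension of $\be$ in $\Rep(N_2)$ of class $v$. Hence the braided autoequivalence given by $q\in Q(k)$ takes $x_v$ to $x_{qv}$. It also fixes the free module $X$ up to isomorphism. So the spectrum is $Q(k)$-stable, and by Lemma \ref{shape} it is contained in $\{0\}$.
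\end{proof}

\subsubsection{Descent}
Let $T\in\Ind\Rep(N_1)\subset\M$ be the regular algebra of $N_1$. By (T3) it is the $\cO(Q)$-algebra $\cO(G_1)$. It is a directed union of dualizable objects $U\supset\be$ for which $U^*\to\be$ is an epimorphism. Hence $T\ot-$ is exact and $Y\to T\ot Y$ is injective for all $Y\in\M$. That is, $T$ is faithfully flat.

The map $T\ot T\to T\ot_k\cO(N_1)$, $t\ot t'\mapsto t\,\rho_T(t')$, is an isomorphism, as one checks in $\Ind\Rep(N_1)$. So descent data along $\be\to T$ are the same as compatible coactions of $\cO(N_1)$. By faithfully flat descent, $Y\mapsto T\ot Y$ is an equivalence from $\M$ to the category of $T$-modules with a compatible coaction. Its inverse takes invariants.

By Lemma \ref{coaction}, every $T$-module $X$ has the compatible coaction $\rho_X$, and module morphisms respect it. So $X=T\ot Y$, where $Y\subset X$ is the subobject of invariants. By naturality $\rho_Y$ is trivial, so $Y\in\M_2$. Conversely, if $Y\in\M_2$, then $\rho_{T\ot Y}$ is the coaction induced by $\rho_T$. Hence $Y\mapsto T\ot Y$ is an equivalence from $\M_2$ to the category of all $T$-modules in $\M$.

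Since $T\in\M_1$ and $Y\subset T\ot Y$, we have $T\ot Y\in\M_1$ if and only if $Y\in\M_1$. So the functor restricts to an equivalence from $\M_1\cap\M_2$ to the category of $T$-modules in $\M_1$. This is the functor in Theorem \ref{precise}. It is braided because $T$ centralizes $\M_1$. \qed

\subsection{Proof of Theorem \ref{main1}(ii)}
Let $N\subset G$ violate (b). We may assume that $N$ is connected. Put $\fn=\Lie N$, and choose a nonzero $G^0$-invariant $\xi\in\fn^*$. Its $G$-orbit is finite and generates a lattice $\Lambda\subset\fn^*$. The coordinates of the elements of $\Lambda$, and of the differentials of the characters of $N$, lie in a finitely generated subfield of $k$. Multiply $\xi$ by a scalar outside this subfield. Then no nonzero element of $\Lambda$ is the differential of a character.

Choose a $G$-invariant positive definite form $(\,,):\Lambda\times\Lambda\to\BZ$. Let $D$ be the torus with character group $\Lambda$, regard $\fn^*$ as a vector group, and put
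\[
H=G\ltimes(D\times\fn^*),\qquad\C=\Rep(H).
\]
The subgroup $N\times D\times\fn^*$ is commutative and normal. Let $M=\bigoplus M_\lambda$ be the decomposition of $M\in\C$ under $D$. For $\eta\in\fn^*$ let $y_\eta$ be the corresponding nilpotent operator on $M$. For $v\in\fn$ let $x_v$ act on $M_\lambda$ as $v+\lambda(v)$. Both $x$ and $y$ come from equivariant linear maps into $\Lie(N\times D\times\fn^*)$. So, for dual bases $v_j,\eta_j$, the operator
\[
\cR=2^{(\lambda,\nu)}\exp\Bigl(\sum x_{v_j}\ot y_{\eta_j}\Bigr)\quad\text{on }M_\lambda\ot W_\nu
\]
commutes with $H$ and is multiplicative in $M$ and in $W$. Its composition with the flip is a braiding on $\C$. The subcategories $\E_1=\Rep(G)$ and $\E_2=\Rep((G/N)\ltimes\fn^*)$ are Tannakian, because $\cR=1$ on each of them.

An object $M$ centralizes $\E_2$ if and only if all $x_v$ vanish on $M$. In that case $\fn$ acts on $M_\lambda$ by $-\lambda$. By the choice of $\Lambda$, this forces $M=M_0$ and $N$ to act trivially. So $\E_2'=\E_2$. Hence $\E_2$ is maximal and its core is $\Vect$.

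An object centralizes $\E_1$ if and only if all $y_\eta$ vanish on it, so $\E_1'=\Rep(G\ltimes D)$. For $M\in\E_1'$, the double braiding acts on $M_\lambda\ot M_\lambda$ by $4^{(\lambda,\lambda)}$, which is not $1$ for $\lambda\ne0$. Hence $\E_1$ is maximal and its core is not symmetric. \qed

\subsection{The categorical action is not an invariant}
\begin{example}\label{action}
Let $k=\mathbb C$ and let $\ell$ be an odd prime. Consider the pointed braided category given by $\BZ/\ell^3\oplus\BZ/\ell\oplus\BZ/\ell$ with the form $\exp 2\pi i(x^2/\ell^3-y^2/\ell+z^2/\ell)$. The subgroups
\[
H_1=\langle(\ell,1,0)\rangle,\qquad H_2=\langle(\ell^2,0,0),(0,1,1)\rangle
\]
are isotropic of order $\ell^2$, hence maximal. We have $H_1^\perp=H_1\oplus\langle(0,0,1)\rangle$. So $\E_1'$ is the product of $\E_1$ and the core, and the categorical action of $G_1$ is trivial. On the other hand, $H_2^\perp$ contains the element $(\ell,0,0)$ of order $\ell^2$, whereas $H_2\oplus(H_2^\perp/H_2)$ has exponent $\ell$. So the action of $G_2$ is nontrivial.
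\end{example}

\section{The core attached to an isotropic algebra}\label{iso}

\subsection{Plan of this section}
Here $\C$ is a braided finite tensor category and $A,B\in\C$ are isotropic algebras. They generate symmetric tensor subcategories $\A,\B$. We glue $A$ and $B$ into a simple algebra $R$ and apply Theorem \ref{centers}. The main point is to show that the centers of $R$ are again isotropic.

\subsection{Gluing two isotropic algebras}
By Lemma \ref{sub}, the algebras $A_\B$ and $B_\A$ are simple. Suppose that they have been identified with one algebra $A_0$. It lies in $\A\cap\B$, so it centralizes the subcategory $\A\vee\B$ generated by $\A$ and $\B$. Hence $(\A\vee\B)_{A_0}$ is braided. Let
\[
R=A\ot_{A_0}B
\]
be the tensor product of algebras in this category, with the multiplication in which $A$ commutes past $B$. Reversing the braiding interchanges the roles of $A$ and $B$.

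\begin{lemma}\label{glue}
The algebra $R$ is simple, $A\subset R^+$, and $B\subset R^-$. Moreover, $R^+=A\ot_{A_0}Y$, where $Y\subset B$ is an $A_0$-submodule that centralizes $A$ in $(\A\vee\B)_{A_0}$.
\end{lemma}
\begin{proof}
By Lemma \ref{sub}, $R_\B=B$, and every left $A$-submodule $M\subset R$ equals $A\ot_{A_0}(M\cap B)$. If $M$ is an ideal of $R$, then $M\cap B$ is an ideal of $B$. So $R$ is simple.

Since $A$ commutes past $A$ and $B$, it commutes past $R$. Similarly, $R$ commutes past $B$. In particular, $R^+$ is an $A$-submodule, so $R^+=A\ot_{A_0}Y$ with $Y=R^+\cap B$. Each of $A$ and $Y$ commutes past the other, so $\mu_{A,Y}=\mu_{A,Y}c^2_{A,Y}$. Since $\mu_{A,Y}$ is the projection $A\ot Y\to A\ot_{A_0}Y$, this is the last assertion.
\end{proof}

\subsection{Proof of Theorem \ref{main3}}
If $A\ne\be$, then $|A|\ge2$. By \eqref{dim}, each step at least halves the Frobenius--Perron dimension. So the process stops, and we can use induction on the integer part of $\FPdim\C$.

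For an isotropic algebra $A\ne\be$ let $t(A)$ be the final category obtained from $\C_A^0$. It is well defined by induction. We must show that $t(A)\simeq t(B)$ for all $A,B\ne\be$. If $A\subset A_1$ are isotropic, then $A_1$ is isotropic in $\C_A^0$, and its category of local modules there is $\C^0_{A_1}$. So $t(A)\simeq t(A_1)$.

Suppose that $A_\B\ne\be$. Let $B_1$ be a simple quotient of the commutative algebra $A_\B\ot B\in\B$. It is isotropic and contains $A_\B$ and $B$. Hence $t(A)\simeq t(A_\B)\simeq t(B_1)\simeq t(B)$. The case $B_\A\ne\be$ is similar.

In the remaining case Lemma \ref{glue} applies with $A_0=\be$. Then $R^+=A\ot Y$, where $Y\subset B$ centralizes both $A$ and itself. So $R^+$ centralizes itself, and by Theorem \ref{centers} it is isotropic. By symmetry so is $R^-$. The same theorem now gives $t(A)\simeq t(R^+)\simeq t(R^-)\simeq t(B)$. \qed

\subsection{Proof of Theorem \ref{main2}(i)}
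Assume that $A$ and $B$ are maximal and that $\operatorname{char}k\ne2$.

\subsubsection{Consequences of maximality}
\begin{lemma}\label{extend}
The algebras $A_\B$ and $B_\A$ are isomorphic. Every algebra morphism $\sigma:A_\B\to A$ extends to an automorphism of $A$, and similarly for $B$.
\end{lemma}
\begin{proof}
Let $S\in\A$ be a nonzero commutative algebra with a morphism $A\to S$. A simple quotient of $S$ is isotropic and contains $A$, so it equals $A$. Thus $A\to S$ has a retraction. The same holds for $B$ and $\B$.

A retraction $A_\B\ot B\to B$ embeds $A_\B$ in $B$, hence in $B_\A$. By symmetry $B_\A$ embeds in $A_\B$, so the two are isomorphic.

Next let $S=A\ot_{\sigma,A_\B}A$, where $A_\B$ acts on the first factor through $\sigma$. It is nonzero by \eqref{dim}. Restrict a retraction onto the first factor to the second factor. This gives an algebra endomorphism of $A$ extending $\sigma$. It is injective, hence bijective.
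\end{proof}

Fix an identification $A_0=A_\B=B_\A$ and form $R$. The category $\V:=\A_A$ is a symmetric tensor subcategory of $\C_A^0$. A simple commutative algebra in $\V$ is an isotropic algebra in $\C$ containing $A$. So the only one is the unit object.

The next lemma is the only place where the characteristic matters.

\begin{lemma}\label{serre}
Every tensor subcategory of $\V$ is closed under extensions and stable under all braided autoequivalences of $\V$.
\end{lemma}
\begin{proof}
A finite symmetric tensor category has a symmetric tensor functor to $\sVec$ if $\operatorname{char}k=0$ \cite{De}. It has one to some higher Verlinde category $\Ver_{p^n}$ if $\operatorname{char}k=p$ (\cite[Theorem B]{CF}; see also \cite{OAI}). For $\V$ this functor is an embedding, by Lemma \ref{monad}. This settles characteristic $0$.

For odd $p$ we use \cite[Theorem 1.3 and Corollary 4.61]{BEO}. The category $\Ver_p$ is semisimple, $\Ver_{p^m}=\Ver_{p^m}^+\boxtimes\sVec$, and $\Ver_{p^m}$ is a Serre subcategory of $\Ver_{p^n}$ for $m\le n$. The tensor subcategories of $\Ver_{p^n}$ form two chains,
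\[
\Vect\subset\Ver_p^+\subset\dots\subset\Ver_{p^n}^+,\qquad
\sVec\subset\Ver_p\subset\dots\subset\Ver_{p^n},
\]
and only the members of the second chain contain a copy of $\sVec$. So all these subcategories are closed under extensions. Each is determined by its chain and its Frobenius--Perron dimension, and a braided equivalence preserves both.
\end{proof}

\subsubsection{The centers of $R$}
\begin{lemma}\label{key}
One has $R^+=A$ and $R^-=B$.
\end{lemma}
\begin{proof}
By symmetry it suffices to treat $R^+$. It is a commutative algebra containing $A$, hence a local $A$-module. Let $\W\subset\V$ be the tensor subcategory of objects that centralize $R^+$ in $\C_A^0$. For $Z\in\A$ we have
\[
(A\ot Z)\ot_AR^+=Z\ot R^+,\qquad(A\ot_{A_0}A)\ot_AR^+=A\ot_{A_0}R^+.
\]
Under these identifications the double braidings of $\C_A^0$ are induced by $c^2_{Z,R^+}$ and $c^2_{A,R^+}$, respectively.

Since $A_0$ centralizes $R^+$, we get $S:=A\ot A_0\in\W$. In $(\A\vee\B)_{A_0}$ the object $A$ centralizes itself and $Y$ (Lemma \ref{glue}), and therefore also $R^+=A\ot_{A_0}Y$. So $A\ot_{A_0}A\in\W$.

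We claim that $T:=A\ot A$ lies in $\W$. Both $S$ and $T$ are commutative algebras in $\V$ by means of the first factor, and $S\subset T$. Let $J$ be the largest nilpotent ideal of $S$. Then $S/J$ is a product of simple commutative algebras in $\V$, that is, of copies of $A$. Each projection $S\to A$ comes from an algebra morphism $\sigma:A_0\to A$. Therefore
\[
T/JT=\bigoplus_\sigma A\ot_{\sigma,A_0}A.
\]
By Lemma \ref{extend}, $\sigma$ extends to some $g\in\Aut(A)$. The map $g\ot\id$ identifies the corresponding summand with the twist of $A\ot_{A_0}A$ by $g$. By Lemma \ref{serre}, $T/JT\in\W$. Each $J^nT/J^{n+1}T$ is a quotient of $J^n\ot_A(T/JT)$, and $J^n\subset S$, so it lies in $\W$ too. Since $\W$ is closed under extensions, $T\in\W$.

The claim says that $A$ centralizes $R^+$ in $\C$, and so it centralizes $Y$. Also $Y\subset B$ centralizes itself. Hence $R^+$, a quotient of $A\ot Y$, centralizes itself. By Theorem \ref{centers} it is an isotropic algebra. It contains $A$, so it equals $A$.
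\end{proof}

\subsubsection{End of the proof}
Theorem \ref{centers} and Lemma \ref{key} give a braided equivalence $\C_A^0\simeq\C_B^0$. Any $g\in\Aut(A)$ preserves $A_0=A_\B$. By Lemma \ref{extend}, $g|_{A_0}$ extends to some $h\in\Aut(B)$. Then $g\ot h$ is an automorphism of $R$, so the equivalence intertwines the twists by $g$ and by $h$. Thus it carries $\Gamma_A$ into $\Gamma_B$. By symmetry it carries $\Gamma_A$ onto $\Gamma_B$. \qed

\subsection{Proof of Theorem \ref{main2}(ii)}
Let $\operatorname{char}k=2$.

\subsubsection{The Hopf algebra}
Let $\partial$ be the derivation of $k[a,a',b,b']/(a^2,a'^2,b^2,b'^2)$ with $\partial a=a'$, $\partial b=b'$ and $\partial a'=\partial b'=0$. Adjoin an element $x$ with $[x,f]=\partial f$. Since $\partial^2=0$, the element $x^2$ is central. Imposing $x^4=0$ gives an algebra $H$ of dimension $64$. Declare $a,a',b,b'$ to be primitive, and put
\[
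\Delta x=x\ot1+1\ot x+a'\ot a.
\]
Then $(\Delta x)^2=x^2\ot1+1\ot x^2+a'\ot a'$, so $(\Delta x)^4=0$. The other relations and coassociativity are immediate. Thus $H$ is a connected bialgebra, hence a Hopf algebra. Put
\[
\cR=(1+a\ot a)(1+a\ot b')(1+a'\ot b).
\]
The three factors commute, each has square $1$, and each satisfies the two hexagon identities. Conjugation by them adds to $x\ot1+1\ot x$ the terms $a'\ot a+a\ot a'$, $a'\ot b'$ and $a'\ot b'$, respectively. Hence $\cR\,\Delta(x)\cR^{-1}=\Delta^{\mathrm{op}}(x)$, and $\cR$ is a universal $R$-matrix. The double braiding on $\C=\Rep(H)$ is given by
\begin{equation}\label{mon}
\cR_{21}\cR=(1+a\ot b')(1+a'\ot b)(1+b'\ot a)(1+b\ot a').
\end{equation}

\subsubsection{A maximal algebra with trivial core}
The quotient $H/(a,a')$ is cocommutative, and the image of $\cR$ in it is $1$. So its representations form a Tannakian subcategory $\E$. If $X$ centralizes $\E$, apply \eqref{mon} to $v\ot1\in X\ot H/(a,a')$. This gives $av=a'v=0$. Hence $\E'=\E$.

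Let $B$ be the regular algebra of $\E$. It is isotropic, and $\C_B^0=\Vect$ by \S\ref{tannfacts}. In particular, $B$ is maximal.

\subsubsection{A maximal algebra with nontrivial core}
Put $\bar H=H/(b,b')$ and $\D=\Rep(\bar H)$. By \eqref{mon}, $\D$ is symmetric. Let $K=k[a]/(a^2)\subset\bar H$, with the $R$-matrix $1+a\ot a$. Restriction $\D\to\Rep(K)$ is a surjective braided functor. By Lemma \ref{monad} it defines an isotropic algebra $A\in\D$ with $\D_A\simeq\Rep(K)$. As a module, $A$ is dual to $L=\bar H/\bar Ha$, which has the basis $x^i,x^ia'$, $0\le i\le3$.

Suppose that $X$ centralizes $A$, and hence $L$. Applying \eqref{mon} to $1\ot v\in L\ot X$ gives $a'\ot bv=0$. Since $a\cdot x=a'$ in $L$, applying it to $x\ot v$ then gives $a'\ot b'v=0$. So $X\in\D$.

Thus an isotropic algebra containing $A$ lies in $\D$, and corresponds to a simple commutative algebra in $\Rep(K)$. If that algebra were not $\be$, then by \eqref{dim} its modules would form the category $\Vect$. So $\Rep(K)$ would have a symmetric fiber functor. This is impossible: $\id-c$ has rank $2$ on $K\ot K$, while it has rank $1$ on the square of a $2$-dimensional vector space.

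Hence $A$ is maximal. But $\C_A^0$ contains $\Rep(K)$, so it is not equivalent to $\C_B^0=\Vect$. \qed

\appendix
\section{Local modules over the two centers}\label{app}

We prove Theorem \ref{centers}. As in \cite{FFRS}, we realize both categories inside the category $\K$ of $R$-bimodules. The comparison of braidings follows the idea of the relative braiding of B\"ockenhauer and Evans \cite{BE}.

Put $A=R^+$ and $B=R^-$. Let $\K^+\subset\K$ consist of the bimodules that commute past $B$, and $\K^-$ of those past which $A$ commutes. Both are closed under subquotients.

\subsection{Induction}
The tensor functor $\C\to\K$, $Y\mapsto R\ot Y$, with right action defined through $c_{Y,R}$, has right adjoint $X\mapsto X^+$. Let $\I$ be its image. Since $R$ commutes past $B$, we have $\I\subset\K^+$. By Lemma \ref{monad}, the commutative algebra $A$ is simple and $X\mapsto X^+$ is an equivalence $\I\simeq\C_A$. Its inverse is the monoidal functor $M\mapsto R\ot_AM$. Reversing the braiding gives the same statements for $B$.

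\subsection{The equality $\I=\K^+$}
Let $P_i$ be the projective covers of the simple objects of $\C$, and $d_i$ the Frobenius--Perron dimensions of these simple objects. Let $T_i$ be the largest quotient of the free bimodule $R\ot P_i\ot R$ that lies in $\I$. Then $\Hom_\K(T_i,X)=\Hom_\C(P_i,X)$ for $X\in\I$. So $T_i$ is projective in $\I$, and it contains the projective cover $P(X)$ of a simple $X\in\I$ with multiplicity $\dim\Hom_\C(P_i,X)$. Computing dimensions in $\C$ and using \eqref{dim}, we get
\[
\sum_id_i|T_i|=\sum_X|X||P(X)|=|R|^2\FPdim\C_A=\frac{|R|^2\FPdim\C}{|A|}.
\]

Now identify $R\ot P_i\ot R$ with $R\ot R\ot P_i$ by means of $c_{P_i,R}$. Any bimodule morphism from it to an object of $\K^+$ factors through the quotient $\widetilde T_i=(R\ot_BR)\ot P_i$. In particular, $T_i$ is a quotient of $\widetilde T_i$. By \eqref{dim},
\[
\sum_id_i|\widetilde T_i|=\frac{|R|^2\FPdim\C}{|B|}.
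\]
Hence $|A|\ge|B|$. By symmetry $|A|=|B|$, and so $\widetilde T_i=T_i\in\I$. Every object of $\K^+$ is a quotient of a sum of the $\widetilde T_i$. Thus $\I=\K^+$.

\subsection{Local modules}
Let $X\in\K^+$, so that $X=R\,X^+$. Since $A$ commutes past $R$, it commutes past $X$ if and only if it commutes past $X^+$. But $X^+$ commutes past $A$, so this happens if and only if $X^+$ is local. Thus $X\mapsto X^+$ is a monoidal equivalence $\K^+\cap\K^-\simeq\C_A^0$. Likewise $X\mapsto X^-$ is a monoidal equivalence $\K^+\cap\K^-\simeq\C_B^0$. Both commute with twisting by $\Aut(R)$.

\subsection{The braidings}
Transport the braidings of $\C_A^0$ and $\C_B^0$ to $\K^+\cap\K^-$. We get bimodule morphisms $\sigma^\pm:X\ot_RY\to Y\ot_RX$ with $\sigma^\pm\pi=\pi c$ on $X^\pm\ot Y^\pm$, where $\pi$ is the projection onto the tensor product over $R$. Since $X^+$ commutes past $R$, on $X^+\ot Y^+\ot R$ we have
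\[
\sigma^+\pi(\id\ot\mu)=\pi(\id\ot\mu)(c_{X^+,Y^+}\ot\id)
=\pi(\mu\ot\id)\,c_{X^+,Y^+\ot R}=\pi c\,(\id\ot\mu).
\]
As $Y=Y^+R$, it follows that $\sigma^+\pi=\pi c$ on $X^+\ot Y$. In the same way, using $X=R\,X^-$, we get $\sigma^-\pi=\pi c$ on $X\ot Y^-$. So $\sigma^+$ and $\sigma^-$ agree on the image of $X^+\ot Y^-$. This image generates the bimodule $X\ot_RY$, hence $\sigma^+=\sigma^-$. \qed

\end{document}
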